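\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{expl}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CB}{\mathcal{B}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\FZ}{\mathfrak{Z}}
\newcommand{\Cb}{\mathbb{C}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\vect}{\mathrm{Vec}}
\DeclareMathOperator{\Sk}{Sk}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
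\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Completely positive topological field theories\\ and centers of braided categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the $2{+}1$-dimensional topological field theories that assign finite-dimensional $C^*$-algebras to surfaces and completely positive maps to bordisms, and whose underlying linear theory is a unitary Reshetikhin--Turaev theory. They correspond bijectively to unitary braided fusion categories, modular or not. The theory of a category $\CB$ has the skein algebras of $\CB$ as its algebras and the Drinfeld center of $\CB$ as its underlying modular category. This proves a field-theoretic form of the conjecture that two-dimensional mixed-state topological orders are classified by premodular categories. It also gives a converse to the Turaev--Walker theorem.
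\end{abstract}

\tableofcontents

\section{Introduction}

A topological quantum field theory (TQFT) in the sense of Atiyah \cite{Ati88} describes pure states. A closed surface is sent to a vector space and a bordism to a linear map. In dimension $2{+}1$, a modular category $\CM$ gives the Reshetikhin--Turaev theory $Z_\CM$ \cite{RT91,Tur94}, and every theory that extends to circles is a direct sum of these \cite{BDSV15,Lim26}. This is the mathematical form of the principle that a two-dimensional topological order is determined by its anyons.

\smallskip
An open system is described by density matrices, and it can have kinds of topological order that no ground state has \cite{WWW25,SP25,EC25}. Sohal and Prem proposed to label these by braided fusion categories that need not be modular \cite{SP25}. Ellison and Cheng put it as follows \cite{EC25}:
\begin{quote}
\ldots we conjecture that mixed-state topological orders are classified by premodular anyon theories, i.e., those for which the braiding relations may be degenerate.
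\end{quote}
There is much evidence for this. Walker--Wang models \cite{WW12} produce a mixed state from each premodular category \cite{EC25}. Ogata has given a rigorous treatment of braided categories as invariants of mixed states of spin systems \cite{Oga26}. A physical derivation of the classification appears in \cite{WWDES26}. To our knowledge, however, it has not been proved in any general framework that the premodular category is a complete invariant.

A standard way to study a density matrix is to regard it as a vector in a doubled Hilbert space. This vector has an ordinary topological order, described by a modular category $\CM$. The difficulty is to understand what the positivity of the density matrix says about $\CM$. Necessary conditions on anyon condensates were derived from positivity in \cite{BFVA23}, and replicated versions were studied in \cite{LM24}. A functorial notion of mixed-state TQFT, with values in quantum coherent spaces, was proposed by Shokrian Zini and Wang \cite{SZW21}.

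\medskip
In this work we solve the classification problem for field theories. We call a TQFT \emph{completely positive} if it is a unitary Reshetikhin--Turaev theory $Z_\CM$ whose state spaces are $C^*$-algebras, with tracial inner products, and whose bordism maps are completely positive (Definition~\ref{def:cp}). Our main result, Theorem~\ref{thm:main}, is a bijection
\[
\{\text{completely positive TQFTs}\}/\!\cong \quad\longleftrightarrow\quad \{\text{unitary braided fusion categories}\}/\!\simeq .
\]
The category $\CB$ of a theory consists of the anyons whose Wilson loops act by left multiplication. The algebra of a surface is necessarily the skein algebra of $\CB$, and $\CM$ is necessarily the Drinfeld center $\FZ_1(\CB)$. Hence a modular category describes the double of a mixed state if and only if it is the center of a \emph{braided} fusion category (Corollary~\ref{cor:center}). When all the algebras are simple, this is a converse to the theorem of Turaev and Walker that the Turaev--Viro theory of a modular category is the squared modulus of its Reshetikhin--Turaev theory (Corollary~\ref{cor:extreme}).

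That each $\CB$ gives such a theory is to be expected. It is the Crane--Yetter theory on a slab \cite{Wal06}, the counterpart of the Walker--Wang construction mentioned above, and we obtain it from Bartlett's string-net TQFT \cite{Bar22}. The main point is that there are no other theories. A $3$-manifold defines a positive element of the algebra of its boundary, and we study the left ideal generated by this element. Complete positivity makes these ideals functorial, and we show that they are the skein modules of a fusion subcategory.

Two limitations should be stated. First, we prove nothing about lattice systems. In particular, we do not treat the coarser equivalence relation given by two-way quasi-local channels in \cite{EC25}. Secondly, we assume that the doubled system is described by a unitary modular category, which is the usual locality hypothesis for pure states.

\medskip
The paper is organized as follows. Section~\ref{sec:skein} recalls skein modules and Reshetikhin--Turaev theories, and shows that a braided category can be recovered from the skein modules of handlebodies. Section~\ref{sec:cp} defines completely positive TQFTs and constructs one from each unitary braided fusion category. Section~\ref{sec:class} proves the classification.

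\medskip
All manifolds are smooth, compact and oriented, embeddings preserve orientations, and $I=[0,1]$. Algebras and Hilbert spaces are finite-dimensional over $\Cb$. We abbreviate ``completely positive'' to CP. Every braided equivalence of unitary braided fusion categories is isomorphic to a unitary one \cite{Reu23}, so we do not distinguish the two notions.

\section{Skein modules and Reshetikhin--Turaev theories}\label{sec:skein}

In this section we fix notation and list the standard facts that we use; see \cite{Tur94,Wal06,Kir11}. We then prove a reconstruction result, which is the tool for comparing categories in Section~\ref{sec:class}.

\subsection{Skein modules}

Let $\CB$ be a unitary braided fusion category, which we take to be strict. It has simple objects $a\in\Irr(\CB)$, dimensions $d_a>0$, twists $\theta_a$ and braiding $c$, with $\tr(c_{a,a})=\theta_ad_a$. Put $\dim\CB=\sum_ad_a^2$.

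A \emph{$\CB$-graph} in a $3$-manifold $W$ is a $\CB$-colored ribbon graph in its interior. The skein module $\Sk_\CB(W)$ is the span of these graphs modulo isotopy and the relations that hold in balls. For a framed knot $K$, we write $\Omega_\CB(K)$ for $K$ colored by $\sum_ad_a\,a$. Any strand of a $\CB$-graph can be slid over $\Omega_\CB(K)$. The \emph{mirror image} of a graph is obtained by reversing all orientations and taking adjoints of coupons.

Suppose that a graph crosses a surface in parallel strands of total color $X$. To \emph{cut} it along the surface is to insert $\sum_iv_iv_i^\dagger$, where $v_i$ runs over an orthonormal basis of $\Hom(\one,X)$, and to put the two new coupons on opposite sides of the surface.

A \emph{diagram} $\Gamma$ is a finite set of coupons with ordered inputs and outputs, together with a bijection from the set of outputs to the set of inputs. The matched pairs are its \emph{edges}. Joining the coupons by bands gives an oriented surface $F_\Gamma$, and we put $H_\Gamma=F_\Gamma\times I$. A \emph{handlebody} is a manifold diffeomorphic to some $H_\Gamma$. It may be disconnected or empty. We have
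\begin{equation}\label{eq:basis}
\Sk_\CB(H_\Gamma)=\bigoplus_{\lambda}\ \bigotimes_{v}\Hom\bigl(\mathrm{in}_\lambda(v),\mathrm{out}_\lambda(v)\bigr),
\end{equation}
where $\lambda$ runs over colorings of the edges by $\Irr(\CB)$ and $v$ over the coupons. We write elementary tensors as tuples $(f_v)$. Let $\Pi^e_a$ be the projection onto the summands with $\lambda(e)=a$. We make the summands orthogonal and put
\begin{equation}\label{eq:inner}
\bigl\langle (f_v),(g_v)\bigr\rangle=\prod_e d_{\lambda(e)}^{-1}\prod_v\tr(f_v^\dagger g_v).
\end{equation}
Geometrically, $\langle x,y\rangle$ is computed in the double of $H_\Gamma$. One places $y$ in one half and the mirror image of $x$ in the other, cuts along the doubles of the meridian discs, and evaluates the resulting graphs in $3$-spheres. For the solid torus $T$, the cores $[a]$ colored by $a\in\Irr(\CB)$ form an orthonormal basis.

For a surface $F$, we write $\Sk_\CB(F)$ for $\Sk_\CB(F\times I)$. It is a $*$-algebra, in which $xy$ is $x$ stacked on top of $y$ and $x^*$ is the mirror image of $x$.

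\begin{defn}
A \emph{tracial algebra} is a $C^*$-algebra with an inner product $\langle x,y\rangle=\tau(x^*y)$, where $\tau$ is a faithful positive trace.
\end{defn}

\begin{expl}\label{expl:open}
If $F$ has no closed component, then $F\times I$ is a handlebody. Moving a graph $z$ across its top or bottom face into the other half of the double gives $\langle zx,y\rangle=\langle x,z^*y\rangle$ and $\langle xz,y\rangle=\langle x,yz^*\rangle$. Hence $\Sk_\CB(F)$ is a tracial algebra. If $F_0$ is obtained by cutting $F$ along a proper arc, then $\Sk_\CB(F_0)\to\Sk_\CB(F)$ is an isometry by \eqref{eq:inner}, and its adjoint is cutting along the arc.
\end{expl}

\subsection{Reshetikhin--Turaev theories}

Let $\CM$ be a unitary modular category and $D=\sqrt{\dim\CM}$. We assume that $\CM$ has trivial anomaly, i.e., $\sum_ad_a^2\theta_a=D$. Then $Z=Z_\CM$ is a symmetric monoidal functor from oriented bordisms to Hilbert spaces. It is \emph{unitary}, meaning that reversing a bordism gives the adjoint map. It extends to bordisms $W$ containing an $\CM$-graph $x$, and has the following properties \cite[Chapter IV]{Tur94}.
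\begin{enumerate}[(R1)]
\item $Z(W,x)$ depends only on the class of $x$ in $\Sk_\CM(W)$. It is compatible with gluing and disjoint unions, and mirror images give adjoints.
\item For a handlebody $H$, the map $\Sk_\CM(H)\to Z(\partial H)$, $x\mapsto Z(H,x)$, is a bijection. It multiplies inner products by $D^{-\chi(H)}$.
\item Surgery on a framed knot $K$ has the same effect as inserting $D^{-1}\Omega_\CM(K)$.
\item If $(W_0,x_0)$ is obtained from $(W,x)$ by cutting along a $2$-sphere and capping off with two balls, then $Z(W,x)=D\,Z(W_0,x_0)$.
\item Encircling some strands by $\Omega_\CM$ on a $0$-framed unknot has the same effect as cutting them and multiplying by $D^2$.
\end{enumerate}
We use (R2) to identify $\Sk_\CM(H)$ with $Z(\partial H)$ as a vector space. If $\CB\subset\CM$ is a fusion subcategory, then $\Sk_\CB(H)$ is a subspace by \eqref{eq:basis}. Let $S_{ab}$ be the value of $Z$ on the Hopf link in $S^3$ colored by $a$ and $b$. Then $S_{a\one}=d_a/D$ and $Z(S^3)=D^{-1}$.

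For $x\in\Sk_\CM(\Sigma)$, with $\Sigma$ a closed surface, we put
\[
O(x)=Z(\Sigma\times I,x)\in\End Z(\Sigma).
\]
By (R1), $O$ is a $*$-homomorphism.

The Drinfeld center $\FZ_1(\CB)$ of a unitary fusion category is a unitary modular category with trivial anomaly and $D=\dim\CB$ \cite{Mug03b,Gal14}. A braided $\CB$ is a fusion subcategory of $\FZ_1(\CB)$. So (R2) shows that the inner product \eqref{eq:inner} depends only on the handlebody, not on $\Gamma$.

\subsection{Recovering a category from handlebodies}

\begin{defn}
An embedding of handlebodies is \emph{elementary} if it is one of the following:
\begin{enumerate}[(i)]
\item a diffeomorphism;
\item the inclusion of $H$ into $H$ with a $1$-handle attached;
\item the map $F\times I\to F'\times I$ given by an embedding of $F$ into the interior of $F'$, where these surfaces have no closed component and $F$ may be empty.
\end{enumerate}
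\end{defn}

\begin{prop}\label{prop:recon}
Let $\CB$ and $\CB'$ be unitary braided fusion categories. Suppose that we are given unitary maps $U_H:\Sk_\CB(H)\to\Sk_{\CB'}(H)$ for all handlebodies $H$, such that $U_{H\sqcup H'}=U_H\otimes U_{H'}$ and $U$ commutes with the maps induced by elementary embeddings. Then $\CB$ and $\CB'$ are braided equivalent.
\end{prop}

\begin{proof}
\emph{Step 1: simple objects.} Let $e$ be an edge of a diagram $\Gamma$. Form $\Gamma^+$ by inserting a coupon with two inputs and two outputs. The edge $e$ passes through the first input and output, and the second output is joined to the second input. Drawing two parallel strands in the new coupon gives an embedding $\alpha:H_\Gamma\sqcup T\to H_{\Gamma^+}$. Drawing a crossing gives an embedding $\beta:H_\Gamma\to H_{\Gamma^+}$. Up to diffeomorphism, each is a $1$-handle attachment. On skein modules, they color the new coupon by an identity and by a braiding, respectively. Since $\Gamma^+$ has two more edges than $\Gamma$, formula \eqref{eq:inner} gives
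\begin{equation}\label{eq:proj}
\beta^\dagger\alpha(x\otimes[b])=d_b^{-2}\tr(c_{b,b}^\dagger)\,\Pi^e_bx=(\theta_bd_b)^{-1}\,\Pi^e_bx .
\end{equation}
For $H_\Gamma=T$, this is a commutative product on $\Sk_\CB(T)$ with minimal idempotents $\theta_bd_b[b]$. The map $U_T$ preserves it. So there is a bijection $b\mapsto b'$ of simple objects with $U_T(\theta_bd_b[b])=\theta_{b'}d_{b'}[b']$. Taking norms gives $d_b=d_{b'}$.

The embedding of the empty set into a ball shows that $U$ fixes the empty graph in the ball. The embedding of an annulus into a disc sends $[b]$ to $d_b$ times the empty graph. Hence $\theta_b=\theta_{b'}$ and $U_T[b]=[b']$. We identify $b$ with $b'$. By \eqref{eq:proj}, $U$ commutes with all the projections $\Pi^e_b$.

\smallskip
\emph{Step 2: independence of the wiring.} A \emph{type} $t=(\mathbf a,\mathbf b)$ is a pair of words in the simple objects. Let $V_t=\Hom_\CB(\mathbf a,\mathbf b)$, with inner product $\tr(f^\dagger g)$, and define $V'_t$ in the same way for $\CB'$. A finite family $\bt=(t_i)$ of types is \emph{balanced} if each simple object occurs equally often as an input and as an output. A \emph{wiring} of $\bt$ is a color-preserving bijection from outputs to inputs. It defines a diagram $\Gamma$ for which $V_\bt=\bigotimes_iV_{t_i}$ is a summand of \eqref{eq:basis}. By Step 1, $U$ restricts to a unitary map $V_\bt\to V'_\bt$.

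This map does not depend on the wiring. It suffices to compare two wirings that differ by exchanging the ends of two edges of the same color $a$. Let $U_1$ and $U_2$ be the two maps. Let $\Gamma^+$ be the diagram in which both edges pass through one new coupon. Both handlebodies embed in $H_{\Gamma^+}$ by $1$-handle attachments, which send $f\in V_\bt$ to $(f,\id_{a\otimes a})$ and to $(f,c_{a,a})$, respectively. Since $U_{H_{\Gamma^+}}$ is unitary,
\[
\langle f,g\rangle\,\theta_ad_a=\langle U_1f,U_2g\rangle\,\theta_ad_a\qquad\text{for all }f,g\in V_\bt .
\]
Hence $U_1=U_2$. We denote this map by $U_\bt$. It is compatible with reindexing the family, and $U_{\bt\sqcup\bs}=U_\bt\otimes U_\bs$.

\smallskip
\emph{Step 3: factorization.} The types $(\mathbf a,\mathbf b)$ and $(\mathbf b,\mathbf a)$ form a balanced family, and their spaces have the same dimension. So $\dim V_t=\dim V'_t$ for every $t$, and every type occurs in a balanced family. Let $\mathcal T$ be the set of types with $V_t\neq0$. In this step all families have entries in $\mathcal T$.

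Suppose that $t$ occurs in two balanced families $\bt$ and $\bs$. By Step 2, $U_\bt\otimes U_\bs$ intertwines the flip of the two factors $V_t$ with the flip of the two factors $V'_t$. In matrix units the flip is $\sum E_{kl}\otimes E_{lk}$. Thus conjugation by $U_\bt$ and conjugation by $U_\bs$ both carry $\End V_t$, acting on the chosen factor, onto $\End V'_t$. Call these two isomorphisms $\phi$ and $\psi$. Both $\phi\otimes\psi$ and $\phi\otimes\phi$ carry the flip to the flip, so $\phi=\psi$.

Choose a unitary $u_t:V_t\to V'_t$ implementing this common isomorphism. Then
\[
U_\bt=\mu(\bt)\bigotimes_iu_{t_i},\qquad \mu(\bt)\in U(1).
\]
The function $\mu$ is a homomorphism on the monoid of balanced multisets, which is a submonoid of the free abelian group on $\mathcal T$. It extends to the subgroup generated by this monoid, and then to the whole group because $U(1)$ is divisible. Replacing $u_t$ by $\mu(t)u_t$, we arrange that $U_\bt=\bigotimes_iu_{t_i}$ for all balanced $\bt$.

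\smallskip
\emph{Step 4: the functor.} Put $u_t=0$ when $V_t=0$, and write $u$ for all the maps $u_t$. Take $f:\mathbf a\to\mathbf b$, $g:\mathbf b\to\mathbf c$ and a nonzero $h:\mathbf c\to\mathbf a$, and wire the three coupons cyclically. Enclosing the first two in one coupon is an embedding of kind (iii), and it sends $(f,g,h)$ to $(gf,h)$. Hence $u(gf)=u(g)u(f)$. If there is no such $h$, both sides of this equation lie in a zero space. Enclosing two coupons side by side shows in the same way that $u$ preserves tensor products of morphisms. Being bijective on morphisms, $u$ preserves identities.

Finally, take a nonzero $h:b\otimes a\to a\otimes b$ and wire its outputs crosswise to its inputs. Turning the crossing into a coupon is a $1$-handle attachment that sends $h$ to $(c_{a,b},h)$. So $u$ preserves the braiding. Therefore $u$ is a strict braided isomorphism between the categories of words. Completing under direct sums and summands gives $\CB\simeq\CB'$.
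\end{proof}

\section{Completely positive field theories}\label{sec:cp}

In this section we record three properties of CP maps, define the field theories to be classified, and construct them from braided categories.

\subsection{Completely positive maps}

The positive cone of a tracial algebra is self-dual. It follows that the adjoint of a CP map between tracial algebras is CP.

\begin{lem}\label{lem:cp}
Let $\Phi:A\to A'$ be a CP map between tracial algebras.
\begin{enumerate}[(1)]
\item If $\omega\in A$ is positive, then $\Phi(A\omega)\subset A'\Phi(\omega)$ and $\Phi(\omega A)\subset\Phi(\omega)A'$.
\item If $\Phi$ is a nonzero multiple of an isometry, then there is a $*$-homomorphism $\pi:A\to A'$, not necessarily unital, with $\Phi(ax)=\pi(a)\Phi(x)$ for all $a,x\in A$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The matrix $\left(\begin{smallmatrix}a\omega a^*&a\omega\\ \omega a^*&\omega\end{smallmatrix}\right)$ is positive, and so is its image under $\Phi$. Hence $\Phi(a\omega)=\Phi(a\omega)s$, where $s$ is the support projection of $\Phi(\omega)$. Since $A's=A'\Phi(\omega)$, this proves the first inclusion. The second follows by applying $*$.

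(2) Positive elements $x,y$ satisfy $xy=0$ if and only if $\langle x,y\rangle=0$. So $\Phi$ preserves orthogonality of positive elements, i.e., it has order zero. By the theorem of Winter and Zacharias \cite{WZ09}, a CP map of order zero has the form $\Phi(x)=\pi(x)h$, where $\pi$ is a $*$-homomorphism and $h\geq0$ commutes with its image.
\end{proof}

The next lemma is a variant of the familiar fact that the Kraus operators of the identity map are central (compare \cite{Arv69}).

\begin{lem}\label{lem:mult}
Let $\Psi:E\otimes A\to A$ be a CP map of tracial algebras. Let $\omega\in E$ be positive, and suppose that $\Psi(\omega\otimes x)=x$ for all $x\in A$. Then $x\mapsto\Psi(f\otimes x)$ is a left multiplication if $f\in E\omega$, and a right multiplication if $f\in\omega E$.
\end{lem}

\begin{proof}
Let $f\in E\omega$ and $x\in A$. The matrix $X=\left(\begin{smallmatrix}1&x\\x^*&x^*x\end{smallmatrix}\right)$ is positive. Lemma~\ref{lem:cp}(1), applied to $\Psi\otimes\id_{M_2}$ and $\omega\otimes X$, shows that $(\Psi\otimes\id)(f\otimes X)$ lies in $M_2(A)X$. Every $Y\in M_2(A)X$ satisfies $Y_{12}=Y_{11}x$. Hence $\Psi(f\otimes x)=\Psi(f\otimes1)x$. The other case follows by applying $*$.
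\end{proof}

\begin{lem}\label{lem:unique}
Let $A$ and $A'$ be tracial algebras.
\begin{enumerate}[(1)]
\item A $*$-isomorphism $\phi:A\to A'$ determines a unitary CP map $U:A\to A'$ with $U(ax)=\phi(a)U(x)$. This construction is compatible with tensor products.
\item If $\xi,\eta\in A$ are positive and $\langle\xi,a\xi\rangle=\langle\eta,a\eta\rangle$ for all $a\in A$, then $\xi=\eta$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Put $U(x)=\phi(x)z$, where $z$ is the positive central element such that $\tau'(\phi(x)z^2)=\tau(x)$ for all $x$. (2) The hypothesis says that $\tau(a\xi^2)=\tau(a\eta^2)$ for all $a$, so $\xi^2=\eta^2$.
\end{proof}

\subsection{Definitions and examples}

\begin{defn}\label{def:cp}
A \emph{completely positive TQFT} consists of
\begin{itemize}
\item a unitary $2{+}1$-dimensional TQFT $Z$ that is unitarily isomorphic to $Z_\CM$ for some unitary modular category $\CM$ with trivial anomaly;
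\item a tracial algebra structure on the Hilbert space $Z(\Sigma)$, with the given inner product, for each closed connected surface $\Sigma$.
\end{itemize}
Disconnected surfaces are given the tensor product algebras, and we require that $Z(W)$ be CP for every bordism $W$. We call $\CM$ the \emph{underlying modular category}. An \emph{isomorphism} of completely positive TQFTs is a unitary monoidal natural isomorphism whose components are CP.
\end{defn}

\begin{rem}
Thus $Z$ takes values in the category of quantum and classical channels of \cite{CHK14}. The positive elements of $Z(\Sigma)$ are the unnormalized locally indistinguishable density matrices on $\Sigma$, and the inner product is that of the doubled Hilbert space. Bordisms need not preserve traces, just as they need not act unitarily in a pure TQFT. Triviality of the anomaly is no restriction: a change of framing multiplies $Z(W)$ by a phase, which must be $1$ if the result is again to be CP.
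\end{rem}

\begin{expl}\label{expl:pure}
Let $\CN$ be any unitary modular category. Put $Z(\Sigma)=\End Z_\CN(\Sigma)$ and $Z(W)(x)=Z_\CN(W)\,x\,Z_\CN(W)^\dagger$. The anomaly cancels, and we obtain a completely positive TQFT with underlying modular category $\CN\boxtimes\CN^\rev$. Graphs colored by the first factor act by left multiplication.
\end{expl}

\begin{expl}
In the untwisted gauge theory of a finite group $G$, the space $Z(\Sigma)$ is the commutative algebra of functions on the isomorphism classes of $G$-bundles. Bordisms act by matrices with nonnegative entries. This is a completely positive TQFT with underlying modular category $\FZ_1(\Rep G)$.
\end{expl}

\subsection{The skein construction}

Let $\CB$ be a unitary braided fusion category and $d=\dim\CB$. Projecting graphs to the surface and replacing crossings by coupons identifies $\Sk_\CB(\Sigma)$ with the string-net space of $\Sigma$. Bartlett \cite{Bar22} extended the string-net spaces to a TQFT, which we denote by $Z^\CB$. In a suitable normalization it is given by the following rules.
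\begin{itemize}
\item A diffeomorphism acts by pushing graphs forward.
\item A $0$-handle creates a sphere carrying $d^{-1}$ times the empty graph.
\item A $1$-handle with belt circle $\gamma$ inserts $\Omega_\CB(\gamma)$, after the graph has been moved off the attaching discs.
\item A $2$-handle cuts the graph along the attaching circle.
\item A $3$-handle evaluates the graph on the sphere.
\end{itemize}
He proved that $Z^\CB$ is isomorphic to the Turaev--Viro theory of $\CB$. The latter is isomorphic to $Z_{\FZ_1(\CB)}$ \cite{TV17,Bal10}.

\begin{prop}\label{prop:exist}
The skein algebras $\Sk_\CB(\Sigma)$ carry traces for which $Z^\CB$ is a completely positive TQFT with underlying modular category $\FZ_1(\CB)$.
\end{prop}

\begin{proof}
Remove from $\Sigma$ some open discs, at least one from each component. Let $\Sigma^\circ$ be the result, and let $\partial_1,\dots,\partial_n$ be its boundary-parallel curves. Put $P=\prod_i\Omega_\CB(\partial_i)$. By sliding, $d^{-n}P$ is a central projection in $\Sk_\CB(\Sigma^\circ)$, and the surjection $\Sk_\CB(\Sigma^\circ)\to\Sk_\CB(\Sigma)$ restricts to an isomorphism on its range \cite{Kir11}. For $x,y\in\Sk_\CB(\Sigma)$ with lifts $\tilde x,\tilde y$, put
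\[
\langle x,y\rangle=\langle P\tilde x,\tilde y\rangle .
\]
By Example~\ref{expl:open}, this makes $\Sk_\CB(\Sigma)$ a tracial algebra.

The inner product does not depend on the discs. Indeed, add a disc with boundary curve $\partial_0$, and join it by an arc to the disc of some $\partial_i$ in the same component. Choose lifts that miss the new disc and the arc. Slide $\Omega_\CB(\partial_i)$ over $\Omega_\CB(\partial_0)$, so that it surrounds both discs and the arc. Now only $\Omega_\CB(\partial_0)$ meets the arc, and it does so once. Cutting replaces it by the empty graph, so Example~\ref{expl:open} gives back the old value. Any two choices of discs are related by isotopies and such additions. In particular, diffeomorphisms act by unitary $*$-isomorphisms.

The empty graph on $S^2$ has squared norm $d$. So the map of a $0$-handle is CP, and its adjoint is the map of a $3$-handle.

Let $\iota:\Sk_\CB(\Sigma)\to\Sk_\CB(\Sigma_1)$ be the map of a $1$-handle with belt circle $\gamma$. The element $d^{-1}\Omega_\CB(\gamma)$ is a projection, and it commutes with all graphs that miss the handle. Hence $d^{-1}\iota$ is a $*$-homomorphism, and $\iota$ is CP. To compute its adjoint, center one of the discs of $\Sigma_1$ on $\gamma$, and call its boundary curve $\partial$. Cutting $\Sigma_1^\circ$ along the arc $\gamma\cap\Sigma_1^\circ$ gives a surface $\Sigma^\circ$ in which $\partial$ is replaced by two curves $\partial_\pm$ parallel to $\gamma$. The element $\iota(x)$ lifts to $\tilde x\,\Omega_\CB(\partial_+)$. Since $\partial,\partial_+,\partial_-$ bound a pair of pants, sliding gives
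\[
\Omega_\CB(\partial)\,\Omega_\CB(\partial_+)=\Omega_\CB(\partial_-)\,\Omega_\CB(\partial_+).
\]
The right side misses the arc. By Example~\ref{expl:open}, $\iota^\dagger$ is therefore cutting along $\gamma$, which is the map of the dual $2$-handle.

Every bordism is a composite of mapping cylinders and handle attachments. So $Z^\CB$ is unitary and all its maps are CP. Finally, let $V:Z^\CB\to Z_{\FZ_1(\CB)}$ be a monoidal natural isomorphism. Both theories are unitary, so $V^\dagger$ is also natural and monoidal. Hence $V(V^\dagger V)^{-1/2}$ is a unitary isomorphism of TQFTs.
\end{proof}

\section{The classification}\label{sec:class}

In this section we extract a braided category from a completely positive TQFT and show that it determines the theory. Until Section~\ref{sec:theorem}, we fix a completely positive TQFT $Z$ and identify it with $Z_\CM$.

\subsection{Left and right anyons}

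A $3$-manifold $W$ is a bordism from the empty surface to $\partial W$. So it defines a positive element $\omega_W=Z(W)(1)$ of the algebra $Z(\partial W)$.

\begin{defn}
We put $L(W)=Z(\partial W)\,\omega_W$ and $R(W)=\omega_W\,Z(\partial W)$.
\end{defn}

By Lemma~\ref{lem:cp}(1), every bordism $C$ starting at $\partial W$ satisfies
\begin{equation}\label{eq:functorial}
Z(C)\,L(W)\subset L(W\cup C).
\end{equation}
This applies in particular to the complement of $W$ in a larger manifold. By (R4), $\omega_{W\#W'}=D\,\omega_W\otimes\omega_{W'}$. Hence
\begin{equation}\label{eq:sum}
L(W\#W')=L(W\sqcup W')=L(W)\otimes L(W').
\end{equation}
The same statements hold for $R$.

\begin{prop}\label{prop:sub}
There are fusion subcategories $\CB,\CB_R\subset\CM$ such that
\[
L(H)=\Sk_\CB(H)\quad\text{and}\quad R(H)=\Sk_{\CB_R}(H)
\]
for every handlebody $H$.
\end{prop}

\begin{proof}
We treat $L$; the proof for $R$ is the same. Let $H=H_\Gamma$, and let $\gamma\subset\partial H$ be the meridian of an edge $e$. Let $C$ be $\partial H\times I$ with an open neighborhood of $\gamma\times\{1/2\}$ removed. We regard $C$ as a bordism from $\partial H$ to the union of $\partial H$ and a torus. Since $\gamma$ bounds a disc in $H$, we have $H\cup C=H\#T$, where $T$ is the complement of an unknot in $S^3$. We claim that, for a suitable orientation of the core of $T$,
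\begin{equation}\label{eq:copy}
Z(C)\,x=\sum_{a\in\Irr(\CM)}\frac{D}{d_a}\,\Pi^e_ax\otimes[a].
\end{equation}
To see this, glue back the neighborhood of $\gamma$ with its core colored by $b$. These gluings span the dual of $Z(\partial T)$. If $x=\Pi^e_ax$, the left side becomes $(S_{ab}/S_{a\one})x$ and the right side becomes $(D/d_a)S_{ab}x$. These are equal.

Let $x\in L(H)$. By \eqref{eq:functorial} and \eqref{eq:sum}, the vector \eqref{eq:copy} lies in $L(H)\otimes L(T)$. Applying linear functionals to either factor, we find that
\begin{equation}\label{eq:labels}
\Pi^e_ax\in L(H),\qquad\text{and}\qquad [a]\in L(T)\ \text{ whenever }\ \Pi^e_ax\neq0 .
\end{equation}
Taking $H=T$, we see that $L(T)$ is spanned by the vectors $[a]$ for $a$ in some subset $J\subset\Irr(\CM)$. This subset contains $\one$, because $\omega_T=[\one]$. It is closed under duals, because $T$ has a diffeomorphism reversing its core. Embedding two parallel solid tori in $T$ sends $[a]\otimes[b]$ to the sum of the cores colored by the simple summands of $a\otimes b$. So $J$ is closed under fusion, and $J=\Irr(\CB)$ for a fusion subcategory $\CB$. By \eqref{eq:labels}, $L(H)\subset\Sk_\CB(H)$ for all $H$.

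For the reverse inclusion we may assume that $H$ is connected, of genus $g$. Let $\Gamma$ have one coupon, whose $i$-th output is joined to its $i$-th input for $1\leq i\leq g$. Then $\Sk_\CB(H)$ is the sum of the spaces $\End(a_1\otimes\dots\otimes a_g)$ with $a_i\in\Irr(\CB)$. Fix the $a_i$. The identity morphism is represented by a link $K$ with $g$ components, colored by $a_1,\dots,a_g$. Since $[a_i]\in L(T)$, \eqref{eq:functorial} gives $Z(W,K)\in L(W)$ for every $W$ containing $K$.

Let $y$ be any $\CM$-graph that is disjoint from $K$ and lies in a ball in $H$. Let $N$ be a small open neighborhood of $y$. Then $H\setminus N=H\#(S^3\setminus N)$, so
\[
Z(H\setminus N,K)\in L(H)\otimes L(S^3\setminus N).
\]
Gluing back $N$ with the graph $y$ applies a linear functional to the second factor. Hence $Z(H,K\cup y)\in L(H)$.

Given $f\in\End(a_1\otimes\dots\otimes a_g)$, choose $y$ as follows. Place the trace closure of $f$ behind the coupon, so that its $i$-th closing strand runs antiparallel to the $i$-th component of $K$. Then surround each of these $g$ pairs of strands by a small unknot colored by $\Omega_\CM$. By (R5), the $i$-th unknot reconnects its two strands and contributes the factor $D^2/d_{a_i}$. This splices $f$ into $K$, so $Z(H,K\cup y)$ is a nonzero multiple of $f$. Thus $f\in L(H)$.
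\end{proof}

We call $\CB$ the \emph{category of left anyons} of $Z$. The name is explained by the following corollary.

\begin{cor}\label{cor:left}
Let $\Sigma$ be a closed surface and $x$ a graph in $\Sigma\times I$. If $x$ is colored by $\CB$, then $O(x)$ is a left multiplication of $Z(\Sigma)$. If $x$ is colored by $\CB_R$, it is a right multiplication. Conversely, a simple object whose loop operators are left multiplications belongs to $\CB$.
\end{cor}

\begin{proof}
Let $H$ be a regular neighborhood of $x$. Its complement gives a CP map $\Psi:Z(\partial H)\otimes Z(\Sigma)\to Z(\Sigma)$ with $\Psi(\omega_H\otimes\xi)=\xi$ and $\Psi(Z(H,x)\otimes\xi)=O(x)\xi$. Now apply Proposition~\ref{prop:sub} and Lemma~\ref{lem:mult}. For the converse, the loop colored by $a$ along a longitude of $T$ sends $\omega_T$ to $[a]$. If it is a left multiplication, then $[a]\in L(T)$.
\end{proof}

Let $\CB^\perp$ denote the centralizer of $\CB$ in $\CM$. We use two results of M\"uger \cite{Mug03a}: simple objects $a,b$ centralize each other if and only if $S_{ab}=d_ad_b/D$, and $\dim\CB\cdot\dim\CB^\perp=D^2$.

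\begin{prop}\label{prop:torus}
We have $\CB_R=\CB^\perp$ and $\dim\CB=D$. Moreover, if $K$ is the core of $T$, then
\begin{equation}\label{eq:kirby}
Z(T,\Omega_\CB(K))\in Z(T,\Omega_\CM(K))\cdot Z(\partial T).
\end{equation}
\end{prop}

\begin{proof}
Let $T'$ be the solid torus obtained from $T$ by surgery on $K$, so that meridian and longitude are exchanged. By (R3), $\omega_{T'}=D^{-1}\sum_ad_a[a]$. Let $s$ be the support projection of $\omega_T$. Right multiplication by $s$ is the orthogonal projection onto $L(T)$, and left multiplication by $s$ is the orthogonal projection onto $R(T)$. Hence
\[
\omega_{T'}\,s=D^{-1}\sum_{a\in\Irr(\CB)}d_a[a],\qquad
s\,\omega_{T'}=D^{-1}\sum_{a\in\Irr(\CB_R)}d_a[a].
\]
The first equation proves \eqref{eq:kirby}. The two elements are exchanged by $*$, so they have the same norm. This gives $\dim\CB=\dim\CB_R$.

Let $a\in\Irr(\CB)$ and $b\in\Irr(\CB_R)$. By Corollary~\ref{cor:left}, the longitude colored by $a$ commutes with the meridian colored by $b$. Applying both products to $[\one]$ gives $d_b[a]=(S_{ab}/S_{a\one})[a]$. Hence $\CB_R\subset\CB^\perp$.

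Conversely, let $b\in\Irr(\CB^\perp)$. The inner product of $\omega_{T'}s$ with the core of $T'$ colored by $b$ is computed by Hopf links. It equals $d_b\dim\CB/D^2$, which is nonzero. But $\omega_{T'}s$ lies in $R(T')$, which is spanned by the cores of $T'$ colored by $\Irr(\CB_R)$. The cores are orthonormal, so $b\in\CB_R$. Thus $\CB_R=\CB^\perp$ and $(\dim\CB)^2=D^2$.
\end{proof}

\subsection{The algebra of a surface}

By Corollary~\ref{cor:left}, there is a $*$-homomorphism $\rho_\Sigma:\Sk_\CB(\Sigma)\to Z(\Sigma)$ such that $O(x)$ is left multiplication by $\rho_\Sigma(x)$.

\begin{prop}\label{prop:algebra}
For every closed surface $\Sigma$, the map $\rho_\Sigma$ is an isomorphism.
\end{prop}

\begin{proof}
We may assume that $\Sigma$ is connected. Let $\Sigma^\circ$ be $\Sigma$ with one open disc removed, and let $\partial$ be its boundary-parallel curve. Put $H=\Sigma^\circ\times I$ and $W=\Sigma\times I$. Then $W$ is obtained from the handlebody $H$ by attaching a $2$-handle along $\partial\Sigma^\circ\times\{1/2\}$. Let $\Phi:Z(\partial H)\to Z(\partial W)$ be the map of this handle. By (R4) and (R3),
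\begin{equation}\label{eq:handle}
\Phi\Phi^\dagger=D\cdot\id,\qquad \Phi^\dagger\Phi\,Z(H,x)=D^{-1}Z(H,x\,\Omega_\CM(\partial)).
\end{equation}
We identify $Z(\partial W)=Z(\Sigma)\otimes Z(\overline\Sigma)$ with $\End Z(\Sigma)$ by the duality of the TQFT. Then $Z(W,x)$ becomes $O(x)$, and $(a\otimes1)\,\omega_W$ becomes left multiplication by $a$.

\emph{Surjectivity.} The map $\Phi^\dagger$ is CP, and it is a multiple of an isometry by \eqref{eq:handle}. Lemma~\ref{lem:cp}(2) gives a $*$-homomorphism $\pi$ with $\Phi^\dagger(b\xi)=\pi(b)\Phi^\dagger(\xi)$. Taking adjoints gives $b\,\Phi(\eta)=\Phi(\pi(b)\eta)$. Therefore
\[
L(W)=Z(\partial W)\,\Phi(\omega_H)\subset\Phi(L(H))=\Phi(\Sk_\CB(H)).
\]
In particular, for each $a\in Z(\Sigma)$ there is $x\in\Sk_\CB(H)$ with $(a\otimes1)\,\omega_W=Z(W,x)$. This means that $\rho_\Sigma(x)=a$.

\emph{Injectivity.} Take an element of the kernel, and lift it to $x\in\Sk_\CB(\Sigma^\circ)$. Then $\Phi Z(H,x)=0$. By \eqref{eq:handle}, $Z(H,x\,\Omega_\CM(\partial))=0$. Embed $T$ in $H$ as a neighborhood of $\partial$, and apply Lemma~\ref{lem:cp}(1) to \eqref{eq:kirby}. We obtain $z\in Z(\partial H)$ with
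\[
Z(H,\Omega_\CB(\partial))=Z(H,\Omega_\CM(\partial))\,z .
\]
Stacking $x$ on the top face of $H$ inserts a $\CB$-graph in a collar of $\partial H$. By Corollary~\ref{cor:left}, it acts by a left multiplication, so it commutes with right multiplication by $z$. Hence
\[
Z(H,x\,\Omega_\CB(\partial))=Z(H,x\,\Omega_\CM(\partial))\,z=0 .
\]
Since $\Sk_\CB(H)$ embeds in $Z(\partial H)$, we get $x\,\Omega_\CB(\partial)=0$ in $\Sk_\CB(\Sigma^\circ)$. In $\Sigma$ the curve $\partial$ bounds a disc, so the image of this element in $\Sk_\CB(\Sigma)$ is $\dim\CB$ times the image of $x$. Thus the image of $x$ is zero.
\end{proof}

\subsection{The classification theorem}\label{sec:theorem}

\begin{prop}\label{prop:complete}
Two completely positive TQFTs are isomorphic if and only if their categories of left anyons are braided equivalent.
\end{prop}

\begin{proof}
Let the theories be $Z$ and $Z'$, and use primes for all data of $Z'$.

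Suppose that $U:Z\to Z'$ is an isomorphism. The value on $S^3$ gives $D=D'$. Both $U$ and $U^{-1}=U^\dagger$ are CP, and $U\omega_H=\omega'_H$. By Lemma~\ref{lem:cp}(1), $U$ maps $L(H)$ onto $L'(H)$. By Proposition~\ref{prop:sub} and (R2), we get unitary maps $\Sk_\CB(H)\to\Sk_{\CB'}(H)$. They commute with embeddings, since an embedding acts by the bordism map of its complement. So $\CB\simeq\CB'$ by Proposition~\ref{prop:recon}.

Conversely, identify $\CB$ with $\CB'$ by a unitary braided equivalence. Then $D=D'$ by Proposition~\ref{prop:torus}. By Proposition~\ref{prop:algebra}, $\rho'_\Sigma\rho_\Sigma^{-1}$ is a $*$-isomorphism $Z(\Sigma)\to Z'(\Sigma)$. Lemma~\ref{lem:unique}(1) turns it into a unitary CP map $U_\Sigma$. These maps are monoidal, and $U_\Sigma O(x)=O'(x)U_\Sigma$ for all $x\in\Sk_\CB(\Sigma)$.

It remains to prove that $U$ is natural. It suffices to treat a bordism $C:\Sigma\to\Sigma_1$ that is a mapping cylinder, a $0$-handle or a $1$-handle, because the other handles give the adjoint maps. In each case, and for each $x\in\Sk_\CB(\Sigma_1)$, there is $x_C\in\Sk_\CB(\Sigma)$ such that
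\begin{equation}\label{eq:compress}
Z(C)^\dagger O(x)Z(C)=O(x_C)\quad\text{and}\quad Z'(C)^\dagger O'(x)Z'(C)=O'(x_C).
\end{equation}
For a mapping cylinder, $x_C$ is the pullback of $x$. For a $0$-handle, one evaluates the part of $x$ on the new sphere and multiplies by $D^{-1}$. For a $1$-handle, the composite bordism contains a $2$-sphere formed by the two cocores and the belt circle times $I$. Cutting along this sphere and capping off gives $\Sigma\times I$. By (R4), we can take $x_C$ to be $D$ times the cut graph, which is again a $\CB$-graph. In all three cases $x_C$ depends only on $\CB$, $C$ and $x$.

Let $\xi\in Z(\Sigma)$ be positive. Then $\eta=UZ(C)\xi$ and $\eta'=Z'(C)U\xi$ are positive. By \eqref{eq:compress},
\[
\langle\eta,O'(x)\eta\rangle=\langle\xi,O(x_C)\xi\rangle=\langle\eta',O'(x)\eta'\rangle
\qquad\text{for all }x\in\Sk_\CB(\Sigma_1).
\]
By Proposition~\ref{prop:algebra}, $O'(x)$ runs over all left multiplications. So $\eta=\eta'$ by Lemma~\ref{lem:unique}(2). Positive elements span $Z(\Sigma)$, hence $UZ(C)=Z'(C)U$.
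\end{proof}

\begin{prop}\label{prop:realize}
For every unitary braided fusion category $\CB$, the category of left anyons of $Z^\CB$ is braided equivalent to $\CB$.
\end{prop}

\begin{proof}
Let $\CB_1$ be the category of left anyons, and let $d=\dim\CB$. Recall that $D=d$ for $\FZ_1(\CB)$. For a handlebody $H$, let $q:\Sk_\CB(\partial H)\to\Sk_\CB(H)$ be the surjection given by a collar, with the top of $\partial H\times I$ on the outside. We claim that
\begin{equation}\label{eq:gns}
\langle x\,\omega_H,\,y\,\omega_H\rangle=d^{-\chi(H)}\langle qx,qy\rangle .
\end{equation}
We may assume that $H$ is connected, of genus $g$. Then $\omega_H$ is obtained from $d^{-1}$ times the empty graph on $S^2$ by applying $g$ maps $\iota$ of $1$-handles. For each of them,
\[
\iota^\dagger\bigl(z\,\iota(\xi)\bigr)=d\,\iota^\dagger(z)\,\xi ,
\]
because the inserted circle $\Omega_\CB$ lies below $z$ and bounds a disc after the cut. It follows that $\langle\omega_H,z\,\omega_H\rangle$ is $d^{g-1}$ times the number obtained by cutting $z$ along the $g$ meridians and evaluating. For $z=x^*y$, this number is $\langle qx,qy\rangle$, by the geometric description of \eqref{eq:inner}. This proves \eqref{eq:gns}.

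Thus $qx\mapsto x\,\omega_H$ is a well-defined bijection from $\Sk_\CB(H)$ to $L(H)=\Sk_{\CB_1}(H)$. By \eqref{eq:gns} and (R2), it is unitary for the inner products \eqref{eq:inner}. It is compatible with disjoint unions and diffeomorphisms.

Consider an elementary embedding $H\subset H'$ of kind (ii) or (iii). Its complement $C$ is a sequence of handle attachments. Every class in $\Sk_\CB(H)$ is represented by a graph $x$ in the collar that misses all the attaching regions. For kind (ii) this is clear. For kind (iii), put $x$ on the top face of $F\times I$ and attach the handles along the sides. The rules defining $Z^\CB$ then give $Z^\CB(C)(x\,\omega_H)=x\,\omega_{H'}$. So our bijections commute with elementary embeddings, and $\CB\simeq\CB_1$ by Proposition~\ref{prop:recon}.
\end{proof}

\begin{thm}\label{thm:main}
The assignment $\CB\mapsto Z^\CB$ is a bijection from the braided equivalence classes of unitary braided fusion categories to the isomorphism classes of completely positive TQFTs. Its inverse sends a theory to its category of left anyons. If $Z$ has left anyons $\CB$ and underlying modular category $\CM$, then
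\[
\CM\simeq\FZ_1(\CB)\qquad\text{and}\qquad Z(\Sigma)\cong\Sk_\CB(\Sigma)
\]
as braided categories and as $C^*$-algebras, respectively.
\end{thm}

\begin{proof}
By Proposition~\ref{prop:complete}, taking left anyons is a well-defined injective map on isomorphism classes. By Propositions~\ref{prop:exist} and~\ref{prop:realize}, it is surjective, with inverse $\CB\mapsto Z^\CB$. The statement about $Z(\Sigma)$ is Proposition~\ref{prop:algebra}. Finally, an isomorphism $Z\cong Z^\CB$ gives a unitary isomorphism $Z_\CM\cong Z_{\FZ_1(\CB)}$. The two theories have the same $D$. By (R2), Proposition~\ref{prop:recon} applies to $\CM$ and $\FZ_1(\CB)$, so these categories are equivalent.
\end{proof}

\begin{cor}\label{cor:center}
A unitary modular category underlies a completely positive TQFT if and only if it is equivalent to the Drinfeld center of a unitary braided fusion category.
\end{cor}

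\begin{cor}\label{cor:extreme}
Let $Z$ be a completely positive TQFT with left anyons $\CB$.
\begin{enumerate}[(1)]
\item All the algebras $Z(\Sigma)$ are simple if and only if $\CB$ is modular. In this case $Z$ is the theory of Example~\ref{expl:pure} with $\CN=\CB$, and $\CM\simeq\CB\boxtimes\CB^\rev$.
\item All the algebras $Z(\Sigma)$ are commutative if and only if $\CB$ is symmetric.
\end{enumerate}
It suffices in both cases to test the algebra of the torus.
\end{cor}

\begin{proof}
(1) Suppose that $a\neq\one$ is a simple object of $\CB\cap\CB^\perp$. The longitude of $T$ colored by $a$ is both a left and a right multiplication, so it is multiplication by a central element. It sends $[\one]$ to $[a]$, so this element is not a scalar. Hence $\CB$ is modular if $Z(\partial T)$ is simple. Conversely, in Example~\ref{expl:pure} the left anyons contain $\CN$ by Corollary~\ref{cor:left}, and they equal $\CN$ by Proposition~\ref{prop:torus}. So a theory with modular $\CB$ is isomorphic to that example.

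(2) If $Z(\partial T)$ is commutative, then $L(T)=R(T)$. So $\CB=\CB^\perp$, and $\CB$ is symmetric. Conversely, if $\CB\subset\CB^\perp$, then every left multiplication is a right multiplication, by Corollary~\ref{cor:left} and Propositions~\ref{prop:torus} and~\ref{prop:algebra}.
\end{proof}

\begin{expl}
We apply the theorem to three small modular categories.
\begin{enumerate}[(1)]
\item The toric code underlies exactly two completely positive TQFTs, with $\CB=\Rep\Zb_2$ and $\CB=\mathrm{sVec}$. Both have commutative algebras. They correspond to the toric code decohered by bosonic and by fermionic noise \cite{BFVA23,WWW25}.
\item The double semion category also underlies exactly two, given by the semion category and its reverse. Both have simple algebras.
\item Let $p$ be an odd prime and $0\neq\alpha\in H^3(\Zb_p,U(1))$. Then $\CM=\FZ_1(\vect^\alpha_{\Zb_p})$ underlies none. Indeed, $\CB\subset\CM$ would be pointed and braided of odd order $p$, so it would have trivial associator. All twists of $\FZ_1(\CB)$ would then have order dividing $p$, whereas $\CM$ has a twist of order $p^2$. If $p\equiv1\pmod4$, then $\CM\simeq\CM^\rev$. So a Drinfeld center that is equivalent to its reverse need not describe the double of a mixed state.
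\end{enumerate}
\end{expl}

\begin{rem}
A left multiplication acts on the ket of a density matrix and leaves the bra alone. In physical terms, $\CB$ is therefore the category of strong $1$-form symmetries, which is the invariant proposed in \cite{EC25,SP25}. Theorem~\ref{thm:main} says that this invariant is complete for field theories and takes every possible value. The two cases of Corollary~\ref{cor:extreme} are the pure theories and the classical ones. The second is the field-theoretic setting of the intrinsic sign problem of \cite{Has16,SGR20}.
\end{rem}

\end{document}
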